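# A short proof of the tight-binding reduction in a strong magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapiro and Weinstein proved that a crystal of deep radial wells in a strong magnetic field, rescaled by its hopping coefficient, converges in norm resolvent sense to a nearest-neighbour Hamiltonian. We give a short proof whose only model-specific input is Mehler's formula. It needs no lower bound on the hopping coefficient and no localized energy estimates. It works under weaker hypotheses, whenever the spacing of the wells exceeds $2+\sqrt2$ times their radius. We also deduce the equality of the continuum and discrete indices, in the bulk and at an edge, from a single lemma.

## 1. The theorem

Write $x\wedge y=x_1y_2-x_2y_1$ and $Ax=\frac12(x_2,-x_1)$. Inner products are antilinear in the first argument. The Landau Hamiltonian $L=(-i\nabla-\lambda Ax)^2$ on $L^2(\mathbb R^2)$ satisfies $L\ge\lambda$. It commutes with rotations and with the magnetic translations
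$$(\tau_nf)(x)=e^{i\lambda x\wedge n/2}f(x-n),\qquad \tau_n^*\tau_m=e^{i\lambda n\wedge m/2}\tau_{m-n}.$$

We make two assumptions. Both are implied by those of Shapiro and Weinstein [SW, §2].

**(A) The atom.** The potential $v$ is real, bounded and radial, and vanishes for $|x|\ge r_0$. For all large $\lambda$, the operator $L+\lambda^2v$ has a simple eigenvalue $E=E(\lambda)\le0$ with a radial normalized eigenfunction $\varphi$. The distance from $E$ to the rest of the spectrum is at least a constant $\gamma>0$.

**(B) The crystal.** $\mathbb G\subset\mathbb R^2$, and there are numbers $b>a>0$ such that the distance between any two distinct points of $\mathbb G$ is either $a$ or at least $b$.

On radial functions $L=-\Delta+\lambda^2|x|^2/4$, so we take $\varphi$ real. Put
$$U_n=\lambda^2v(\cdot-n),\qquad \varphi_n=\tau_n\varphi,\qquad U=\sum_{n\in\mathbb G}U_n,\qquad H=L-E+U.$$
The *hopping coefficient* is $\rho=\langle U_0\varphi,\varphi_{(a,0)}\rangle$. The *tight-binding Hamiltonian* with flux parameter $\beta$ acts on $\ell^2(\mathbb G)$ with matrix
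$$(T_\beta)_{nm}=e^{i\beta\, n\wedge m}\,\mathbf 1_{|n-m|=a}.$$
It is self-adjoint, and $\|T_\beta\|\le6$ because each site has at most six neighbours. Finally, define
$$\Phi:\ell^2(\mathbb G)\to L^2(\mathbb R^2),\qquad \Phi\alpha=\sum_n\alpha_n\varphi_n,\qquad J=(\Phi^*\Phi)^{-1/2}\Phi^*.$$
This $J$ is the partial isometry of [SW]. The proof will show that, for large $\lambda$, $J$ is well defined and $\rho<0$.

**Theorem 1.** *Assume (A), (B) and $a>(2+\sqrt2)r_0$, and fix $M\ge1$. There are $C,c,\lambda_*>0$ with the following property. If $\lambda>\lambda_*$, $|z|\le M$ and $\operatorname{dist}(z,\sigma(T_{\lambda/2}))\ge1/M$, then $z\notin\sigma(H/\rho)$ and*
$$\big\|(H/\rho-z)^{-1}-J^*(T_{\lambda/2}-z)^{-1}J\big\|\le Ce^{-c\lambda}.$$

The main theorem of [SW] compares $H/\rho$ with a fixed $T_\beta$, along a sequence $\lambda_j\to\infty$ chosen to match the phases. To state it, put $d_\lambda=\|T_{\lambda/2}-T_\beta\|$.

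**Corollary 2** (cf. [SW, Theorem 3.1]). *Under the same assumptions, let $K$ be a compact subset of the resolvent set of $T_\beta$. If $\lambda$ is large and $d_\lambda\le\frac12\operatorname{dist}(K,\sigma(T_\beta))$, then $K\cap\sigma(H/\rho)=\emptyset$, and for $z\in K$,*
$$\big\|(H/\rho-z)^{-1}-J^*(T_\beta-z)^{-1}J\big\|\le C(e^{-c\lambda}+d_\lambda).\tag{1}$$
*Conversely, for all large $\lambda$, the left side at $z=i$ is at least $d_\lambda/37-Ce^{-c\lambda}$.*

*Proof.* The map $X\mapsto J^*XJ$ preserves norms. Combine Theorem 1 with the identity
$$T_\beta-T_{\lambda/2}=(T_{\lambda/2}-z)\big[(T_{\lambda/2}-z)^{-1}-(T_\beta-z)^{-1}\big](T_\beta-z).$$
At $z=i$ the two outer factors have norm at most $\sqrt{37}$. ∎

**The phase condition.** By Corollary 2, the exponential bound asserted in [SW] holds along a sequence if and only if $d_{\lambda_j}$ is exponentially small. So we obtain that bound for every sequence for which it is true.

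The proof in [SW, Appendix B] takes the phases to agree exactly, that is, $d_{\lambda_j}=0$. An example is $\lambda_j=2\beta+4\pi j/a^2$ on $a\mathbb Z^2$. The definition of an admissible sequence in the arXiv text asks only that the phases converge pointwise, and that is not sufficient. Adding $2\pi/(ja^2)$ to this $\lambda_j$ preserves pointwise convergence. But it reverses the sign of the phase on the bond from $(ja,0)$ to $(ja,a)$, so that $d_{\lambda_j}\ge2$.

## 2. Previous work and what is new

The only earlier proof of this theorem that I know is that of [SW]. It requires $a$ to be sufficiently large, and has three main parts.

1. It imports from Fefferman, Shapiro and Weinstein [FSW] the Gaussian decay of $\varphi$, an exponential lower bound on $|\rho|$, and a comparison of hopping coefficients at different distances. These rest on an analysis of Kummer and Bessel functions.
2. It proves that $H$ is coercive on the complement of the orbitals, following [FLW]. This takes three successive energy estimates and two partitions of unity [SW, §5].
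3. It controls a Schur complement through estimates on the Gram matrix and on overlap integrals [SW, §4 and Appendices A–C].

Later work sharpened the analysis of two or three smooth wells with nondegenerate minima. Helffer and Kachmar [HK] found the exact exponential rate of tunneling. Helffer, Kachmar and Sundqvist [HKS] treated $a>4r_0$. Morin [M] gave a shorter double-well argument with sharp asymptotics, stated for $a>(2+\sqrt3)r_0$. Fournais and Morin [FM] derived Harper's equation for a different model, a lattice of disc-shaped obstacles. The 2026 papers [B+] and [FKSW] still describe a lower bound on $|\rho|$ as a central point in deriving the tight-binding limit.

The present proof differs as follows.

- **No lower bound on $|\rho|$ is needed.** Let $g$ be the radial part of the Landau Green function. Newton's shell argument gives $\varphi=qg$ outside the well and $\rho=-q^2g(a)$, for some $q\ne0$. Up to powers of $\lambda$, the second-order errors are at most $q^2g(a-r_0)^2$. The unknown $q$ cancels in their ratio to $\rho$, and one Cauchy–Schwarz inequality shows that the ratio is small.
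- **No energy localization is needed.** The same Green function gives the estimate on the complement of the orbitals (Lemma 5).
- **No overlap integrals are estimated individually.** One bound on the tails of the orbitals replaces them (Lemma 4).
- **The result is stronger.** The spacing threshold is explicit and independent of the depth of $v$. The potential may change sign, and $\varphi$ need not be the ground state.

Several ingredients are known. The exterior formula $\varphi=qg$ appears in [FSW] in terms of Tricomi's function, and in [B+] in terms of the Green function. A double integral of the Green function representing $\rho$ is used in [FKSW]. Lemma 5 splits a wave into the waves emitted by the individual wells, which is the idea of multiple scattering theory [K, KR]. The last step is the usual Schur complement argument, written as an a priori estimate. None of these works is used in the proof.

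## 3. Proof of Theorem 1

Throughout, $\lambda\ge4$ is large, and $C,c$ are positive constants independent of $\lambda$ and $z$. **The letter $\varepsilon$ denotes a bound of the form $Ce^{-c\lambda}$, which may change from line to line.** In particular, $\varepsilon$ absorbs powers of $\lambda$.

### Step 1. The Green function and one well

Mehler's formula for the Landau heat kernel (see [AHS]) is
$$e^{-tL}(x,y)=\frac{\lambda}{4\pi\sinh\lambda t}\exp\Big(\frac{i\lambda}{2}\,x\wedge y-\frac\lambda4|x-y|^2\coth\lambda t\Big).$$
Let $G=(L-E)^{-1}=\int_0^\infty e^{tE}e^{-tL}\,dt$. Then $\|G\|\le1/\lambda$, and $G$ has the kernel
$$G(x,y)=e^{i\lambda x\wedge y/2}g(|x-y|),\qquad g(r)=\frac1{4\pi}\int_0^\infty e^{-\frac\lambda4r^2\coth t}\,\frac{e^{Et/\lambda}}{\sinh t}\,dt.$$
Thus $g$ is a positive mixture of Gaussians. We use three consequences:
$$g(r)\le g(s)e^{-\lambda(r^2-s^2)/4}\le g(s)e^{s^2-r^2}\qquad\text{for }r\ge s>0,\tag{2}$$
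$$g(s)\le\varepsilon\qquad\text{for each fixed }s>0,\tag{3}$$
$$g(r)^2\le g(s)g(s')\qquad\text{if }2r^2=s^2+s'^2.\tag{4}$$
Inequality (2) holds because $\coth t\ge1$. For (3), use $E\le0$, the bound $\frac\lambda4\coth t\ge\frac\lambda4-1+\coth t$, and the finiteness of $\int_0^\infty e^{-s^2\coth t}\,dt/\sinh t$. Inequality (4) is Cauchy–Schwarz.

**Lemma 3 (Newton's theorem).** *There is a real number $q\ne0$ such that $\varphi(x)=qg(|x|)$ for $|x|>r_0$, and*
$$\langle U_n\varphi_n,\varphi_m\rangle=-q^2e^{i\lambda n\wedge m/2}g(|n-m|)\qquad\text{for }|n-m|>2r_0.\tag{5}$$
*In particular, $\rho=-q^2g(a)$.*

*Proof.* Let $u$ be a smooth solution of $(L-E)u=0$ in a disc centred at $0$ of radius greater than $r_0$. Its average over rotations is a smooth radial solution, and so solves
$$w''+w'/r=(\lambda^2r^2/4-E)w.$$
The solutions of this equation that are regular at $0$ are the multiples of one real power series $w_0$ with $w_0(0)=1$. The average of $u$ is therefore $u(0)w_0$. The function $F=-U_0\varphi$ is real, radial and supported in $|x|\le r_0$. Hence
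$$\int Fu=q\,u(0),\qquad\text{where } q:=\int Fw_0\in\mathbb R.\tag{6}$$

The eigenvalue equation says that $\varphi=GF$. For $|x|>r_0$, apply (6) to $u=G(\cdot,x)=\overline{G(x,\cdot)}$. This gives $\varphi(x)=qg(|x|)$. If $q$ were zero, uniqueness for the radial ODE satisfied by $\varphi$ would force $\varphi\equiv0$.

For $|d|>2r_0$, apply (6) to $u=\varphi_d$. This gives
$$\langle U_0\varphi,\varphi_d\rangle=-q\varphi_d(0)=-q^2g(|d|).$$
Now (5) follows from $U_n\varphi_n=\tau_n(U_0\varphi)$ and the formula for $\tau_n^*\tau_m$. ∎

Changing the sign of $\varphi$ if necessary, assume $q>0$. We write $\varphi(r)$ for the radial profile. Then
$$\varphi(R)\le\varepsilon\qquad\text{for each fixed }R>r_0.\tag{7}$$
Indeed, fix $s\in(r_0,R)$. Since $\varphi$ is normalized and decreases on $(r_0,\infty)$, we have $\pi(s^2-r_0^2)\varphi(s)^2\le1$. Now apply (2).

Put $\delta=\lambda^2\varphi(a-r_0)$. We claim that
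$$\delta\le\varepsilon,\qquad|\rho|\le C\delta,\qquad \delta^2\le\varepsilon|\rho|.\tag{8}$$
The first bound is (7). The second follows from the definition of $\rho$, since $|\varphi_{(a,0)}|\le\varphi(a-r_0)$ on the support of $U_0$.

The third bound is the key point. The hypothesis $a>(2+\sqrt2)r_0$ gives $2(a-r_0)^2=a^2+s^2$ for some fixed $s>0$. By (4) and (3),
$$\delta^2=\lambda^4q^2g(a-r_0)^2\le\lambda^4q^2g(a)g(s)=\lambda^4g(s)\,|\rho|\le\varepsilon|\rho|.$$

### Step 2. The Hamiltonian on the orbitals

In the rest of this section $T=T_{\lambda/2}$.

**Lemma 4.**

(a) *There is an isometry $Y:\ell^2(\mathbb G)\to L^2(\mathbb R^2)$, whose $n$th column is supported in $|x-n|\le a/2$, such that $\|\Phi-Y\|\le\varepsilon$. Consequently $\|\Phi^*\Phi-1\|\le\varepsilon$, the range of $\Phi$ is closed, and $\|J^*-\Phi\|\le\varepsilon$.*

(b) *The range of $\Phi$ lies in the domain of $H$, and $\|H\Phi\|\le C\delta$.*

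(c) $\|\rho^{-1}\Phi^*H\Phi-T\|\le\varepsilon$.

*Proof.* For fixed $R>r_0$, let $\Phi_R$ be the operator whose columns are the tails $\mathbf 1_{|x-n|\ge R}\,\varphi_n$. By (2), its kernel is bounded by $C\varphi(R)e^{-|x-n|^2}$. Since $\mathbb G$ is $a$-separated, $\sup_x\sum_ne^{-|x-n|^2}\le C$. Schur's test gives
$$\|\Phi_R\|\le C\varphi(R).\tag{9}$$

(a) The columns of $\Phi-\Phi_{a/2}$ live on disjoint discs and have a common norm $\kappa$. So $\Phi-\Phi_{a/2}=\kappa Y$ with $Y$ an isometry. By (7) and (9), $|1-\kappa|\le\|\Phi_{a/2}\|\le\varepsilon$.

(b) Take $R=a-r_0$. The set $|x-m|\ge R$ contains every well except the $m$th, which it misses. Since $H\varphi_m=(U-U_m)\varphi_m$, we get
$$H\Phi=U\Phi_R.$$
This holds first on finitely supported sequences, and then on all of $\ell^2(\mathbb G)$ because $H$ is closed. Now (9) gives (b).

(c) With the same $R$,
$$\Phi^*H\Phi=\big(U(\Phi-\Phi_R)\big)^*\Phi_R+\Phi_R^*U\Phi_R.$$
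By (9) and (8), the last term has norm at most $C\delta^2\le\varepsilon|\rho|$.

The $n$th column of $U(\Phi-\Phi_R)$ is $U_n\varphi_n$. So the first term has zero diagonal, and its other entries are given by (5). After division by $\rho$ they are
$$e^{i\lambda n\wedge m/2}\,\frac{g(|n-m|)}{g(a)}.$$
The entries with $|n-m|=a$ form $T$. All the others have $|n-m|\ge b$, and by (2) they are bounded by $e^{-\lambda(b^2-a^2)/4}\,e^{b^2-|n-m|^2}$. By Schur's test, they form an operator of norm at most $\varepsilon$. ∎

### Step 3. The Hamiltonian off the orbitals

**Lemma 5.** *If $\psi\in D(H)$ and $\Phi^*\psi=0$, then $\|\psi\|\le C\lambda^2\|H\psi\|$.*

*Proof.* Applying $G$ to $H\psi=(L-E)\psi+U\psi$ gives
$$\psi=GH\psi-GU\psi.\tag{10}$$
Let $\chi_n$ be the indicator of the well $|x-n|<r_0$. Put
$$\psi_n=-GU_n\psi,\qquad \xi=\sum_n\chi_n(\psi-\psi_n).$$
Thus $\psi_n$ is the wave emitted by the $n$th well.

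On that well, $\xi=GH\psi-G(U-U_n)\psi$. Different wells are at least $a-2r_0$ apart. So on every well, the last term is bounded pointwise by the convolution of $|U\psi|$ with $g(|x|)\mathbf 1_{|x|\ge a-2r_0}$. By (2) and (3), this kernel has $L^1$ norm at most $\varepsilon$. Young's inequality gives
$$\|\xi\|\le\lambda^{-1}\|H\psi\|+\varepsilon\|\psi\|.\tag{11}$$

Next, $(L-E+U_n)\psi_n=-U_n\xi$. Put $\alpha_n=\langle\varphi_n,\psi_n\rangle$. This sequence is in $\ell^2$ because $|\alpha_n|\le\|U_n\psi\|$. The atomic gap gives $\|\psi_n-\alpha_n\varphi_n\|\le\gamma^{-1}\|U_n\xi\|$, and therefore
$$\|\chi_n(\psi-\alpha_n\varphi_n)\|\le C\lambda^2\|\chi_n\xi\|.\tag{12}$$

Since $\varphi_n=-GU_n\varphi_n$, equation (10) yields
$$\psi-\Phi\alpha=GH\psi-G\sum_nU_n(\psi-\alpha_n\varphi_n).$$
The summands have disjoint supports. Using $\psi\perp\Phi\alpha$, then (12), then (11), we obtain
$$\|\psi\|\le\|\psi-\Phi\alpha\|\le\lambda^{-1}\|H\psi\|+C\lambda^3\|\xi\|\le C\lambda^2\|H\psi\|+\varepsilon\|\psi\|.$$
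For large $\lambda$ the last term can be absorbed. ∎

### Step 4. The resolvent

Let $\psi\in D(H)$, and put $f=(H/\rho-z)\psi$ and $N=\|\psi\|+\|f\|$. By Lemma 4 we can write
$$\psi=\Phi\alpha+\eta,\qquad\Phi^*\eta=0,\qquad\eta\in D(H),\qquad\|\alpha\|\le2N.$$
We have $\|H\psi\|\le C|\rho|N\le C\delta N$ and $\|H\Phi\alpha\|\le C\delta N$. Lemma 5 therefore gives
$$\|\eta\|\le C\lambda^2\delta N\le\varepsilon N.\tag{13}$$

Apply $\Phi^*$ to the definition of $f$:
$$\Phi^*f=(\rho^{-1}\Phi^*H\Phi-z\Phi^*\Phi)\alpha+\rho^{-1}(H\Phi)^*\eta.$$
By Lemma 4, the first term is within $\varepsilon N$ of $(T-z)\alpha$. By Lemma 4(b), (13) and (8), the second has norm at most $C\lambda^2\delta^2N/|\rho|\le\varepsilon N$. Since $\|(T-z)^{-1}\|\le M$, we conclude that $\|\alpha-(T-z)^{-1}\Phi^*f\|\le\varepsilon N$. Together with (13), this gives
$$\|\psi-\Phi(T-z)^{-1}\Phi^*f\|\le\varepsilon\,(\|\psi\|+\|f\|).\tag{14}$$

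For large $\lambda$, (14) implies $\|\psi\|\le C\|(H/\rho-z)\psi\|$ for every $\psi\in D(H)$. As $H/\rho$ is self-adjoint, $z$ lies in its resolvent set. Then (14) says
$$\|(H/\rho-z)^{-1}-\Phi(T-z)^{-1}\Phi^*\|\le\varepsilon.$$
By Lemma 4(a) we may replace $\Phi$ by $J^*$. This proves Theorem 1. ∎

## 4. Application: equality of the indices

The proof of the main theorem is complete. We now recover the two index equalities that [SW] deduces from it. As in that paper, the mechanism is the stability of the Fredholm index.

Keep the assumptions of Theorem 1. Fix $\beta$, and let $\lambda\to\infty$ along a sequence with $d_\lambda\to0$. In this section $T=T_\beta$ and $\tilde H=H/\rho$. A bounded Borel function on $\mathbb R^2$ acts by multiplication on both $L^2(\mathbb R^2)$ and $\ell^2(\mathbb G)$.

**Theorem 6.** *In each of the following cases, $\mathcal F(T)$ and $\mathcal F(\tilde H)$ are Fredholm and have the same index for all large $\lambda$ in the sequence.*

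**Bulk.** *Let $\Omega\subset\mathbb R$ be bounded and open, with $\partial\Omega\cap\sigma(T)=\emptyset$. Let $u(x)=(x_1+ix_2)/|x|$, with $u(0)=1$. Set*
$$\mathcal F(X)=\mathbf 1_\Omega(X)\,u\,\mathbf 1_\Omega(X)+1-\mathbf 1_\Omega(X).$$

**Edge.** *Let $k:\mathbb R\to[0,1]$ be continuous, with $k(-\infty)=1$ and $k(+\infty)=0$. Assume the edge condition*
$$|(k(T)^2-k(T))_{nm}|\le C(1+|n-m|)^{-2}e^{-c|n_2|}.\tag{15}$$
*Let $\Lambda=\Lambda(x_1)\in[0,1]$ be a Borel function equal to $0$ for $x_1\ll0$ and to $1$ for $x_1\gg0$. Set*
$$\mathcal F(X)=\Lambda e^{-2\pi ik(X)}\Lambda+1-\Lambda.$$

Every isolated part of $\sigma(T)$ is of the form $\Omega\cap\sigma(T)$ for such an $\Omega$. Condition (15) is implied by the definition of an edge Hamiltonian in [SW].

**Lemma 7.** *Let $f\in C_0(\mathbb R)$, let $\theta$ be a bounded Borel function on $\mathbb R^2$, and put $\omega(n)=\sup_{|x-n|\le a/2}|\theta(x)-\theta(n)|$. Suppose that $\omega f(T)$ is compact and that $1+\theta f(T)$ is Fredholm. Then, for large $\lambda$, $1+\theta f(\tilde H)$ is Fredholm with the same index.*

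*Proof.* The functions $h\in C_0(\mathbb R)$ with $\|h(\tilde H)-Yh(T)Y^*\|\to0$ form a closed $*$-subalgebra. By (1) and Lemma 4(a), it contains $(t-i)^{-1}$. By the Stone–Weierstrass theorem, it contains $f$.

The columns of $\theta Y-Y\theta$ are orthogonal, and the $n$th has norm at most $\omega(n)$. Thus $\|(\theta Y-Y\theta)\alpha\|\le\|\omega\alpha\|$ for all $\alpha$, so $(\theta Y-Y\theta)f(T)$ is compact. It follows that
$$1+\theta f(\tilde H)=\big(1+Y\theta f(T)Y^*\big)+\text{compact}+o(1).$$
The operator in brackets is unitarily equivalent to $(1+\theta f(T))\oplus1$, which is Fredholm and independent of $\lambda$. Stability of the index proves the lemma. ∎

*Proof of Theorem 6.* We use the standard fact that, for bounded operators, $1+B_1B_2$ is Fredholm if and only if $1+B_2B_1$ is, with the same index.

*Bulk.* Choose a compact neighbourhood $K\subset\mathbb R$ of $\partial\Omega$ that misses $\sigma(T)$. Choose $f\in C_0(\mathbb R)$ equal to $\mathbf 1_\Omega$ outside $K$. By Corollary 2, $f(X)=\mathbf 1_\Omega(X)$ for both $X=T$ and $X=\tilde H$ when $\lambda$ is large. With $\theta=u-1$ we have $\mathcal F(X)=1+f(X)\theta f(X)$, so it suffices to treat $1+\theta f(X)$.

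The oscillation of $u$ on discs of fixed radius tends to zero at infinity. Hence $\omega$ and $[u,T]$ are compact. By polynomial approximation, so is $[u,f(T)]$. Therefore $1+\bar\theta f(T)$ inverts $1+\theta f(T)$ modulo compact operators, and Lemma 7 applies.

*Edge.* Put $f=e^{-2\pi ik}-1\in C_0(\mathbb R)$ and $D=1-\Lambda+\Lambda^2\ge\frac34$. Then $\mathcal F(X)=D(1+D^{-1}\Lambda f(X)\Lambda)$. So it suffices to treat $1+\theta f(X)$ with $\theta=\Lambda^2/D$.

Let $\Sigma$ denote the indicator of any strip $|n_1|\le R$. By (15), $\Sigma\,(k(T)^2-k(T))$ is Hilbert–Schmidt. Since $|f|\le4\pi|k^2-k|$, the operators $\Sigma f(T)$ and $\Sigma|f|(T)$ are compact. Both $\omega$ and $\theta^2-\theta$ vanish outside a strip, so $\omega f(T)$ and $(\theta^2-\theta)f(T)$ are compact.

It remains to check that $1+\theta f(T)$ is Fredholm. Write $f=f_1f_2$ with $f_i$ continuous and $|f_i|^2=|f|$. Since $\Sigma|f|(T)\Sigma$ is compact, so are $\Sigma f_i(T)$ and $f_i(T)\Sigma$. For a polynomial $p$, we have $[\theta,p(T)]=\Sigma[\theta,p(T)]\Sigma$ if the strip is wide enough. By polynomial approximation,
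$$[\theta,f(T)]=[\theta,f_1(T)]f_2(T)+f_1(T)[\theta,f_2(T)]$$
is compact. Finally, $f+\bar f+|f|^2=0$, so $1+\theta\bar f(T)$ inverts $1+\theta f(T)$ modulo compact operators. Lemma 7 applies. ∎
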